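# Gravitationally decoupled hairy black holes: exact shadow range and arbitrary quasinormal spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonzales, Chrysostomou, Cornell and Rodulfo found, in four analytic families, that the horizon radius of a hairy black hole fixes neither its shadow nor its scalar quasinormal frequencies. We determine exactly how much freedom remains among all static, spherically symmetric black holes with $g_{tt}g_{rr}=-1$ that obey the dominant energy condition. Apart from Reissner–Nordström, the horizon radius, ADM mass and shadow radius fill an explicit open region. At no point of this region do they restrict the oscillating scalar spectrum of a given multipole. Every locally finite set of damped frequencies, with any multiplicities, is the *complete* spectrum of a black hole with those data obeying the dominant and strong energy conditions. The empty set is included. The required deformation can be arbitrarily small and arbitrarily distant. Compactly supported deformations suffice to prescribe the spectrum in a compact window, or finitely many distinct frequencies in several multipoles. We also correct the admissible parameter ranges of two of the four families.

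## I. Introduction

Matter outside a horizon can give a black hole structure that the vacuum uniqueness theorems forbid. Horizon-scale imaging probes this structure through the shadow, and ringdown probes it through the quasinormal modes (QNMs). To combine the two, one needs to know which relations between them follow from general principles and which depend on the model of the hair.

Gravitational decoupling provides a convenient setting for this question. Gonzales *et al.* [1] examined four families, HM1–HM4, constructed by Ovalle *et al.* [2]. From benchmark computations they concluded that the horizon radius $r_{\rm h}$ determines neither the optical nor the perturbative properties. They also found that trends in the shadow radius $b$ can reverse when $b$ is normalized by the ADM mass $\mathcal M$.

On the optical side, energy conditions give the separate bounds $b\ge 3\sqrt3\,r_{\rm h}/2$ and $b\le3\sqrt3\,\mathcal M$ [3–5]. Related bounds on photon-ring observables and orbital periods appear in Refs. [6,7].

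On the perturbative side, small changes of the potential can displace QNMs by large amounts [8–11], although several fluid models cannot support the bumps commonly used to show this [12]. The closest exact results concern other operators. For compactly supported half-line potentials, finitely many resonances can be moved freely [13], and certain infinite sets can be included among the resonances [14]. For super-exponential perturbations of periodic Jacobi matrices, the resonance sets have been characterized [15]. To our knowledge, no earlier result prescribes a complete black hole spectrum, or does so with an arbitrarily small deformation that respects an energy condition.

We replace the non-uniqueness observed in Ref. [1] by an exact description of the joint range of $r_{\rm h}$, $\mathcal M$, $b$ and the spectrum of one multipole. Section II defines the geometries. Section III finds the optical range (Theorem 1). Section IV proves that the spectrum is arbitrary throughout that range (Theorems 2 and 3). Sections V and VI discuss consequences and limitations.

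## II. Decoupled black holes and their energy conditions

With $G_N=c=1$, consider

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}r .\tag{2.1}$$

By a *black hole* we mean that $m$ is smooth on $[r_{\rm h},\infty)$, analytic at $r_{\rm h}$, and tends to a finite limit $\mathcal M$, with $f(r_{\rm h})=0<f'(r_{\rm h})$ and $f>0$ for $r>r_{\rm h}$. Each such metric is a decoupled deformation of a Schwarzschild seed in the sense of Ref. [2], with deformation factor $f/(1-r_{\rm h}/r)$.

The source has $\rho=-p_r=m'/(4\pi r^2)$ and $p_t=-m''/(8\pi r)$. The null, dominant and strong energy conditions on the exterior are

$$\text{NEC: } 2m'-rm''\ge0,\qquad \text{DEC: } 2m'\pm rm''\ge0,\qquad \text{SEC: } m''\le0 .\tag{2.2}$$

For the SEC we used that a concave function with a finite limit is nondecreasing.

We call a black hole *tame* if, for every $\theta<\pi/2$, the function $m$ extends holomorphically to large $|r|$ in $|\arg r|<\theta$, with $m=\mathcal M+O(1/r)$ there. Compactly supported changes of $m$ preserve tameness.

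The families of Ref. [1] are tame. With seed mass $M$, HM1 has

$$2m=2M(1+\alpha e^{-2})-\alpha re^{-r/M},\tag{2.3}$$

and HM2–HM4 are subfamilies of

$$2m=2M+\alpha j-\frac{Q^2}{r}+\alpha Me^{-r/M}.\tag{2.4}$$

## III. Geometric and optical properties

### A. Parameter space of the analytic families

For Eq. (2.4), with $y=r/M$,

$$2m'+rm''=\frac\alpha2(y-2)e^{-y},\qquad 2m'-rm''=\frac{4Q^2-\alpha M^2y^2(y+2)e^{-y}}{2r^2}.$$

The resulting pointwise inequalities appear in Ref. [2]. However, the criterion $Q^2\ge4\alpha M^2/e^2$ used in Refs. [1,2] tests the second one only at $y=2$. The function $y^2(y+2)e^{-y}$ keeps increasing until $y_*=(1+\sqrt{17})/2$. For $\alpha>0$ and $r_{\rm h}=2M$, the DEC is therefore equivalent to

$$Q^2\ge c_*\alpha M^2,\qquad c_*=\tfrac14y_*^2(y_*+2)e^{-y_*}\approx0.5776 .\tag{3.1}$$

This has two consequences.

- HM2 has $Q^2=4\alpha M^2/e^2\approx0.5413\,\alpha M^2$. It violates even the NEC just outside the horizon, for every $\alpha>0$.
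- HM3 with $r_{\rm h}=2M$ has $Q^2=4M^2+2\alpha M^2/e^2$. It obeys the DEC exactly when $\alpha\le\alpha_*=4/(c_*-2e^{-2})\approx13.03$, rather than up to $2e^2\approx14.78$.

### B. Exact range of the shadow radius

The shadow radius is given by $b^{-2}=\max_{r\ge r_{\rm h}}f/r^2$. For $r_{\rm h}\le2\mathcal M$, define

$$r_+=\max(r_{\rm h},\mathcal M),\qquad q^2=r_+(2\mathcal M-r_+),\qquad r_q=\tfrac12\left(3\mathcal M+\sqrt{9\mathcal M^2-8q^2}\right),$$

$$b_{\max}=\frac{r_q^2}{\sqrt{\mathcal Mr_q-q^2}} .$$

Thus $b_{\max}$ is the shadow radius of the Reissner–Nordström (RN) solution with mass $\mathcal M$ and outer horizon $r_+$. It equals $4\mathcal M$ when $r_{\rm h}\le\mathcal M$.

**Theorem 1.** *A black hole obeying the DEC is either RN (possibly Schwarzschild), with $\mathcal M<r_{\rm h}\le2\mathcal M$ and $b=b_{\max}$, or it satisfies*

$$0<r_{\rm h}<2\mathcal M,\qquad \frac{3\sqrt3}{2}\,r_{\rm h}<b<b_{\max}.\tag{3.2}$$

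*Conversely, every triple satisfying Eq. (3.2) is attained by a tame black hole for which, with some $c>0$,*

$$-m''\ge c\,r^{-3},\qquad 2m'+rm''\ge c\,r^{-3}.\tag{3.3}$$

Conditions (3.3) imply both the SEC and the DEC.

*Proof.* The DEC makes $m'/r^2$ nonnegative and nonincreasing. Hence either $m$ is constant, or $m'(r_{\rm h})>0$. In the second case $f<1-r_{\rm h}/r$ for all $r>r_{\rm h}$ and $\mathcal M>r_{\rm h}/2$. This gives the strict lower bound.

As a function of $u=1/r$, the mass is convex, since $d^2m/du^2=r^3(2m'+rm'')$. It equals $\mathcal M$ at $u=0$ and is at most $r_+/2$ at $u=1/r_+$. Therefore

$$m(r)\le\mathcal M-\frac{q^2}{2r}\qquad(r\ge r_+).\tag{3.4}$$

Evaluating $f/r^2$ at $r_q>r_+$ gives $b\le b_{\max}$. Equality forces equality in Eq. (3.4) at $r_q$, and then for all $r\ge r_+$ by convexity. In that case $f(r_+)=0$, so $r_+=r_{\rm h}$ and the metric is nonextremal RN.

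For the converse, fix $r_{\rm h}<2\mathcal M$. The mass functions of tame black holes with these data that satisfy Eq. (3.3) form a convex set $\mathcal C$. The quantity $b^{-2}$ is continuous in the norm $\sup|m|/r^3$. It therefore suffices to approach both endpoints within $\mathcal C$.

For $d>\max(0,2\mathcal M-2r_{\rm h})$, put

$$m_d=\mathcal M-\frac{A_d}{r+d},\qquad A_d=\left(\mathcal M-\frac{r_{\rm h}}2\right)(r_{\rm h}+d).$$

Then

$$f=\frac{(r-r_{\rm h})(r+r_{\rm h}+d-2\mathcal M)}{r(r+d)},\qquad -m_d''=\frac{2A_d}{(r+d)^3},\qquad 2m_d'+rm_d''=\frac{2dA_d}{(r+d)^3},$$

so $m_d\in\mathcal C$. As $d\to\infty$, we have $b\to3\sqrt3\,r_{\rm h}/2$. If $r_{\rm h}\ge\mathcal M$, then $b\to b_{\max}$ as $d\to0$.

If $r_{\rm h}<\mathcal M$, let $m_*=r/2$ for $r\le\mathcal M$ and $m_*=\mathcal M-\mathcal M^2/(2r)$ for $r\ge\mathcal M$. This $C^{1,1}$ function has $b=4\mathcal M$ and satisfies Eq. (3.3) with $c=0$ almost everywhere. The rescalings $t\,m_*(r/t)$ satisfy the same inequalities.

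Average these rescalings against a smooth probability density symmetric about $t=1$ and supported in $|t-1|<\epsilon$. For small $\epsilon$, the average $\bar m_\epsilon$ is smooth and at most $r/2$. It equals $r/2$ near $r_{\rm h}$ and $\mathcal M-{\rm const}/r$ at large $r$. For fixed $d$, the function $(1-\epsilon)\bar m_\epsilon+\epsilon m_d$ belongs to $\mathcal C$ and tends uniformly to $m_*$. ∎

## IV. Quasinormal spectra of hairy black holes

### A. The eigenvalue problem and the main result

Let $x$ be the tortoise coordinate and let a dot denote $d/dx$, so that $\dot r=f$. A massless scalar test field obeys

$$\ddot\psi+(\omega^2-V)\psi=0,\qquad V=V[r]=\frac{L\dot r}{r^2}+\frac{\ddot r}{r},\qquad L=\ell(\ell+1).\tag{4.1}$$

Write $\mathbb H=\{\operatorname{Re}\omega>0\}$ and $\mathbb H_-=\mathbb H\cap\{\operatorname{Im}\omega<0\}$.

The ingoing solution $\varphi\sim e^{-i\omega x}$ is given by a Frobenius series at the horizon. It is holomorphic in $\mathbb H$, because the exponents $\pm i\omega/f'(r_{\rm h})$ never differ by an integer there. The outgoing solution $\psi_+\sim e^{i\omega x}$, $x\to+\infty$, is first defined for $\operatorname{Im}\omega\ge0$. For tame black holes it continues holomorphically to $\mathbb H$ (see the Appendix). Whenever it does, set

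$$\psi_-(x,\omega)=\overline{\psi_+(x,\bar\omega)},\qquad F=W(\varphi,\psi_+),\qquad G=W(\varphi,\psi_-),$$

where $W(y_1,y_2)=y_1\dot y_2-\dot y_1y_2$.

The *$\ell$-th spectrum* is the set of zeros of $F$ in $\mathbb H$, with multiplicity. These are the poles of the continued Green function. The other oscillating frequencies are their mirror images $-\bar\omega$. We do not consider the imaginary axis, which carries the branch cut.

Self-adjointness excludes zeros with $\operatorname{Im}\omega>0$, and flux conservation excludes real zeros. Every spectrum is thus an *admissible set*: a subset of $\mathbb H_-$, with finite multiplicities, having finitely many points in each compact subset of $\mathbb H$. Our main result is that there is no further restriction.

**Theorem 2.** *Let $(r_{\rm h},\mathcal M,b)$ satisfy Eq. (3.2), let $\ell\ge0$, and let $Z$ be any admissible set. There is a black hole obeying the DEC and SEC, with these values of $r_{\rm h}$, $\mathcal M$ and $b$, whose $\ell$-th spectrum is defined and equals $Z$.*

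It follows from a statement about small deformations. Below, "small" always refers to the Schwartz topology, which controls all derivatives with all polynomial weights.

**Theorem 3.** *Take a tame black hole and any $R>r_{\rm h}$. Each of the following can be achieved by an arbitrarily small Schwartz deformation $\delta m$ that vanishes for $r\le R$.*

*(a) For a given $\ell$ and admissible $Z$, the $\ell$-th spectrum is defined and equals $Z$.*

*(b) For a given $\ell$ and admissible $Z$, the $\ell$-th spectrum coincides with $Z$ in a given compact subset of $\mathbb H$, and $\delta m$ has compact support.*

*(c) For given distinct $\omega_1,\dots,\omega_J\in\mathbb H_-$ and arbitrary $\ell_1,\dots,\ell_J$, each $\omega_j$ belongs to the $\ell_j$-th spectrum, and $\delta m$ has compact support.*

We deform the geometry by replacing $r(x)$ with $r(x)+w(x)$, where $w$ is real and vanishes for $x\le x_0=x(R)$. For small $w$, the relation $\tilde f(r+w)=\dot r+\dot w$ defines a metric (2.1) with tortoise coordinate $x$ and potential $V[r+w]$. On $x\ge x_0$, the function $\dot r$ is bounded away from zero, and it and all its derivatives are bounded. Hence $\delta m$ is small when $w$ is small, and compactly supported when $w$ is. Tildes denote deformed quantities.

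We need three elementary facts. First, continuation from real $\omega$ gives

$$W(\psi_-,\psi_+)=2i\omega,\qquad 2i\omega\,\varphi=F\psi_--G\psi_+ .\tag{4.2}$$

In particular, $F$ and $G$ have no common zero.

Second, locally uniformly in $\mathbb H_-$,

$$\psi_\pm=e^{\pm i\omega x}(1+o(1)),\qquad \dot\psi_\pm=\pm i\omega e^{\pm i\omega x}(1+o(1))\qquad(x\to\infty).\tag{4.3}$$

For the decaying solution $\psi_-$ this is the usual Jost asymptotics. For $\psi_+$ it follows by integrating $\partial_x(\psi_+/\psi_-)=2i\omega/\psi_-^2$.

Third, for a compactly supported change $\delta V$, integrating $\partial_xW(\varphi,\tilde\psi_\pm)$ gives

$$\tilde F=F-\int\delta V\,\varphi\,\tilde\psi_+\,dx,\qquad \tilde G=G-\int\delta V\,\varphi\,\tilde\psi_-\,dx .\tag{4.4}$$

### B. Holding finitely many frequencies fixed

**Lemma 1.** *Let $z_j$ and $z'_i$ be finitely many distinct points of $\mathbb H_-$, each assigned a multipole. Suppose that the corresponding $F$ vanishes at $z_j$ to order at least $n_j\ge1$, and the corresponding $G$ vanishes at $z_i'$. Then there is a finite-dimensional real space $S\subset C_c^\infty(x_0,\infty)$ on which*

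$$w\longmapsto\left(\big(\partial_\omega^k\tilde F(z_j)\big)_{j,\;0\le k<n_j},\ \big(\tilde G(z'_i)\big)_i\right)$$

*is a local diffeomorphism at $w=0$. It suffices that $\psi_+$ continue to a strip $\mathbb H\cap\{|\operatorname{Im}\omega|<N\}$ containing the points.*

*Proof.* We show that the differential on $C_c^\infty(x_0,\infty)$ is onto. The linearization of $V[r]$ and its formal adjoint are

$$\mathcal Lw=\frac{\ddot w}{r}-\frac{\ddot r\,w}{r^2}+L\,\partial_x\!\left(\frac w{r^2}\right),\qquad \mathcal L^*y=\partial_x^2\!\left(\frac yr\right)-\frac{\ddot r\,y+L\dot y}{r^2}.$$

By Eq. (4.2), $\varphi\psi_+=-G\psi_+^2/(2i\omega)+O((\omega-z_j)^{n_j})$, with $G(z_j)\ne0$. At $z_i'$, the product $\varphi\psi_-$ is a nonzero multiple of $\psi_-^2$. If the differential were not onto, Eq. (4.4) would give complex constants, not all zero, such that

$$\operatorname{Re}\Big[\sum_{j,k}c_{jk}\,\partial_\omega^k\mathcal L^*(\psi_+^2)\big|_{z_j}+\sum_ic_i'\,\mathcal L^*(\psi_-^2)\big|_{z_i'}\Big]=0\qquad(x>x_0).\tag{4.5}$$

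For every multipole, Eqs. (4.1) and (4.3) give $r\mathcal L^*(\psi_\pm^2)=-4\omega^2e^{\pm2i\omega x}(1+o(1))$. By Cauchy's estimates, applying $\partial_\omega^k$ multiplies the leading term by $(\pm2ix)^k$.

Multiply Eq. (4.5) by $r$ and divide by the largest growth factor $x^ke^{\beta x}$ present. We obtain $\operatorname{Re}\sum a_pe^{2i\nu_px}\to0$, with nonzero $a_p$ and distinct positive $\nu_p$. This is impossible, since that function has positive mean square. ∎

### C. Creating or deleting one frequency

**Lemma 2.** *Take a tame black hole and fix $\ell$. Let $K'\subset\mathbb H$ be a closed rectangle with no zero of $F$ on its boundary, and let $z_0\in\mathbb H_-$ be an interior point of $K'$. Let $K\subset K'$ be compact, possibly empty, and disjoint from the half-line $z_0-i[0,\infty)$. For any integer $n'\ge0$, there are arbitrarily small $w\in C_c^\infty(x_0,\infty)$ such that:*

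*(i) $\tilde F$ vanishes to order exactly $n'$ at $z_0$, and otherwise has exactly the zeros of $F$ in $K'$, with the same multiplicities;*

*(ii) $(\psi_+,\dot\psi_+)$ at $x_0$ changes arbitrarily little, uniformly for $\omega\in K$.*

The proof uses the dressing transformation of inverse scattering [16,17] along a closed contour surrounding $z_0$. The size of the deformation depends only on data on the contour. Runge's theorem lets those data be small while their continuation to $z_0$ is large.

*Proof.* Let $n\ge0$ be the order of $F$ at $z_0$, and let $Z_0$ be its other zeros in $K'$, with multiplicity.

We may assume $G(z_0)\neq0$. Otherwise $F(z_0)\ne0$, and Lemma 1 supplies an arbitrarily small deformation that makes $G(z_0)\ne0$ while keeping $Z_0$. By Rouché's theorem, it creates no other zero in $K'$.

Choose $N$ with $K'\subset\{|\operatorname{Im}\omega|<N\}$. Join $z_0$ to a point $\zeta$ with $\operatorname{Im}\zeta<-N-1$ by a simple smooth arc in $\mathbb H_-\setminus K$ that meets no zero of $FG$, except possibly $z_0$. Surround the arc by smooth Jordan domains $D_1\Subset D_2$, so thin that $\bar D_2$ also lies in $\mathbb H_-\setminus K$ and contains no other zero of $FG$. Fix $\gamma>0$ with $\operatorname{Im}\mu<-\gamma$ on $\bar D_2$.

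Put $A=\bar D_2\setminus D_1$. Let $\mathcal B$ be the functions continuous on $A$ and holomorphic inside it, with the supremum norm. We regard $\mathcal B$ as a real Banach space.

*Step 1: dressing.* For $h\in\mathcal B$ and a positively oriented contour $\Gamma\subset A$ going once around $D_1$, define

$$\int g\,d\nu=\frac1{2\pi}\oint_\Gamma g(\mu)h(\mu)\,d\mu+\overline{\frac1{2\pi}\oint_\Gamma\overline{g(-\bar\mu)}\,h(\mu)\,d\mu}\;.$$

Set $u_\mu=\psi_-(\cdot,\mu)$ and $u_{-\bar\mu}=\overline{u_\mu}$. On a half-line $x\ge a$, to be fixed in Step 2, consider

$$\tilde u_\omega(x)+\int\tilde u_\mu(x)\left(\int_x^\infty u_\mu u_\omega\right)d\nu(\mu)=u_\omega(x).\tag{4.6}$$

On $\Gamma$ and its mirror image, $u_\mu$ and all its $x$-derivatives are $O(e^{-\gamma x})$. For small $\|h\|$, a Neumann series therefore solves Eq. (4.6) uniquely on these contours. The equation then extends $\tilde u_\omega$ holomorphically to $\mathbb H_-$. By Cauchy's theorem and uniqueness, the result is independent of $\Gamma$.

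Uniqueness also gives $\tilde u_{-\bar\mu}=\overline{\tilde u_\mu}$. Thus

$$\sigma=\int\tilde u_\mu u_\mu\,d\nu(\mu)$$

is real. It depends smoothly on $h$, and $|\partial_x^k\sigma|\le C_k\|h\|e^{-2\gamma x}$.

For a solution $y$ of Eq. (4.1) with frequency $\omega$, put

$$I_\mu[y]=\frac{W(u_\mu,y)}{\omega^2-\mu^2},\qquad T_\Gamma y=y-\int\tilde u_\mu I_\mu[y]\,d\nu(\mu).$$

Then $\partial_xI_\mu[y]=-u_\mu y$. If $y$ decays, $I_\mu[y]=\int_x^\infty u_\mu y$, which is regular at $\omega^2=\mu^2$. In particular, $T_\Gamma u_\omega=\tilde u_\omega$.

With $\mathcal D_\omega=\partial_x^2+\omega^2-V-2\dot\sigma$, differentiation gives

$$\mathcal D_\omega y=-2\dot\sigma y,\qquad \mathcal D_\omega(\tilde u_\mu I_\mu[y])=(\mathcal D_\mu\tilde u_\mu)I_\mu[y]-2y\,\partial_x(\tilde u_\mu u_\mu).$$

Hence $\mathcal D_\omega T_\Gamma y=-\int(\mathcal D_\mu\tilde u_\mu)I_\mu[y]\,d\nu$. Taking $y=u_\omega$ shows that $\mathcal D_\omega\tilde u_\omega$ solves the homogeneous form of Eq. (4.6), so it vanishes. Therefore $T_\Gamma$ maps solutions for $V$ to solutions for $V+2\dot\sigma$.

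Define

$$\psi^{\rm ext}=T_{\partial D_1}\psi_+\quad(\omega\in\mathbb H\setminus\bar D_1),\qquad \psi^{\rm int}=T_{\partial D_2}\psi_+\quad(\omega\in D_2).$$

Both are holomorphic in $\omega$. For $\operatorname{Im}\omega>0$ we have $\psi^{\rm ext}\sim e^{i\omega x}$, so $\psi^{\rm ext}$ continues the outgoing solution for $V+2\dot\sigma$. The residue at $\mu=\omega$, evaluated with Eq. (4.2), gives

$$\psi^{\rm ext}=\psi^{\rm int}+h(\omega)\,\tilde u_\omega\qquad\text{inside }A.\tag{4.7}$$

This formula also extends $\psi^{\rm int}$ continuously to $\bar D_2$. At fixed $x$, both $\psi^{\rm int}$ and its $x$-derivative depend smoothly on $h$ in the supremum norm on $\bar D_2$. Near $\partial D_2$ this follows from Eq. (4.7), and elsewhere from the defining integral.

*Step 2: realization by a metric.* The equation $V[r+v]=V+2\dot\sigma$ reads

$$\ddot v=Vv-L\left(\frac{\dot r+\dot v}{r+v}-\frac{\dot r}r\right)+2\dot\sigma\,(r+v).\tag{4.8}$$

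For bounded $(v,\dot v)$, the right side has Lipschitz constant $O(1/x)$. If $a$ is large, integrating twice from infinity gives a contraction in the norm $\sup_{x\ge a}e^{\gamma x}(|v|+|\dot v|)$. The solution $v[h]$ is smooth in $h$ near zero. Differentiating Eq. (4.8) gives $|\partial_x^kv|\le C_k\|h\|e^{-\gamma x}$ for all $k$.

Let $S$ be the space given by Lemma 1 for $Z_0$, and take $a>x_0$ beyond the supports of its elements. Let $\chi$ be a smooth step, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set

$$w=s+\chi(x-a)\,v[h],\qquad s\in S.$$

The potential $V[r+w]$ equals $V+2\dot\sigma$ for $x\ge a+1$. Evaluating Wronskians at $a+1$, we have $\tilde F=W(\tilde\varphi,\psi^{\rm ext})$ on $\mathbb H\setminus\bar D_1$.

By the implicit function theorem, there is a smooth choice $s=s[h]$, with $s[0]=0$, for which $\tilde F$ vanishes on $Z_0$ to at least the original orders. Make this choice and define

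$$F_h=W(\tilde\varphi,\psi^{\rm int}),\qquad G_h=W(\tilde\varphi,\tilde u_\omega).$$

These functions are holomorphic in $D_2$, continuous on $\bar D_2$, and smooth in $h$. They equal $F$ and $G$ at $h=0$. By Eq. (4.7),

$$\tilde F=F_h+hG_h\qquad\text{inside }A.\tag{4.9}$$

Fix a closed disc $\Delta\subset D_1\setminus\{\zeta\}$ centred at $z_0$. Choose $\delta>0$ so that the following hold for $\|h\|\le\delta$:

- $F_h$ and $G_h$ are Lipschitz in $h$;
- $|G_h|$ on $\bar D_2$ and $|F_h|$ on $\partial\Delta$ are uniformly bounded below;
- $F_h$ has exactly $n$ zeros $z_1[h],\dots,z_n[h]$ in $\bar D_2$, all inside $\Delta$.

*Step 3: choice of $h$.* For $z\in\Delta$, the function

$$\lambda(z,\omega)=\log\frac{\omega-\zeta}{\omega-z}$$

has a holomorphic branch outside $D_1$ that vanishes at infinity. Truncate its uniformly convergent Taylor series in $z-z_0$. Then apply Runge's theorem to each coefficient, on the complement of $D_1$ in the Riemann sphere. For every $\eta>0$, this gives a polynomial $P(z,\omega)$ in $z$ and $1/(\omega-\zeta)$ with $|\lambda-P|\le\eta$ on $\Delta\times A$.

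The function

$$E_z(\omega)=\frac{\omega-\zeta}{\omega-z}\,e^{-P(z,\omega)}$$

has no zeros in $\mathbb C\setminus\{\zeta\}$, and its only singularity there is a simple pole at $z$. Put

$$E[h]=E_{z_0}^{-n'}\prod_{j=1}^nE_{z_j[h]} .$$

On $A$, the residue theorem gives

$$\log E[h]=-n'(\lambda-P)(z_0,\omega)+\frac1{2\pi i}\oint_{\partial\Delta}(\lambda-P)(z,\omega)\,\frac{\partial_zF_h(z)}{F_h(z)}\,dz .$$

Thus, for $\eta\le1$, both the norm of $E[h]-1$ in $\mathcal B$ and its Lipschitz constant in $h$ are at most $C\eta$, with $C$ independent of $\eta$. For small $\eta$, the map

$$h\longmapsto\frac{F_h}{G_h}\,\big(E[h]-1\big)\tag{4.10}$$

is a contraction of the ball $\|h\|\le\delta$. Its fixed point has $\|h\|=O(\eta)$, so every Schwartz seminorm of $w$ is $O(\eta)$.

The zeros of $F_h$ cancel the poles of $E[h]$. Hence Eq. (4.10) continues the fixed point $h$ holomorphically to $D_2\setminus\{\zeta\}$. Equation (4.7) then continues the outgoing solution to $\mathbb H\setminus\{\zeta\}$, and Eq. (4.9) becomes

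$$\tilde F=F_h\,E[h]\qquad\text{on }D_2\setminus\{\zeta\}.$$

This function has order exactly $n'$ at $z_0$ and no other zero there.

On $K'\setminus D_2$, the function $\tilde F$ tends to $F$ as $\eta\to0$ and vanishes on $Z_0$. Rouché's theorem shows that its zeros there are exactly $Z_0$. Since $K\cap\bar D_2=\emptyset$, the outgoing solution at $x_0$ changes by $O(\eta)$ on $K$. For small $\eta$, statements (i) and (ii) therefore hold. It remains to make the support compact.

*Step 4: truncation.* Fix $\eta$. Since $h$ is now holomorphic in $D_2\setminus\{\zeta\}$, we may shrink $\Gamma$, in Eq. (4.6) and in $\sigma$, to a circle about $\zeta$ lying in $\operatorname{Im}\mu<-N-1$. For large $x$, the Neumann series converges on this circle. It gives $\partial_x^k\sigma=O(e^{-2(N+1)x})$.

Repeat the contraction for Eq. (4.8) on a more distant half-line, with weight $e^{(2N+1)x}$. By uniqueness it gives the same solution. Hence $\partial_x^kw=O(e^{-(2N+1)x})$.

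Let $w_X=(1-\chi(x-X))\,w$. As $X\to\infty$, we have $w_X\to w$ in the Schwartz topology, and the difference of their potentials tends to zero in $L^1(e^{2Nx}dx)$.

This norm controls the outgoing solution in the strip $\mathbb H\cap\{|\operatorname{Im}\omega|<N\}$. Indeed, it solves

$$\tilde\psi_+(x)=\psi_+(x)+\int_x^\infty\frac{\psi_-(x)\psi_+(y)-\psi_+(x)\psi_-(y)}{2i\omega}\,\delta V(y)\,\tilde\psi_+(y)\,dy .$$

Because $V$ is integrable, Grönwall's inequality bounds the fraction by $Ce^{N(y-x)}$ and $\psi_+(x)$ by $Ce^{Nx}$, locally uniformly in the strip. The Volterra series thus converges, is holomorphic in $\omega$, and is continuous in $\delta V\in L^1(e^{2Nx}dx)$.

Apply Lemma 1 to the metric $r+w$ and all its zeros in $K'$, obtaining a space $S'$. The map of that lemma has a nondegenerate zero at the origin of $S'$. The corresponding maps for $r+w_X$ converge to it uniformly nearby, so by Brouwer degree they have zeros $s_X\to0$. For large $X$, the deformation $w_X+s_X$ has all the required zeros, and by Rouché's theorem no others in $K'$. It is compactly supported and satisfies (i) and (ii). ∎

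### D. Prescribing the complete spectrum

*Proof of Theorem 3(a) and (b).* Put $K_0=\emptyset$. We choose an increasing sequence $t_k>k$ inductively and set

$$K_k=\{1/t_k\le\operatorname{Re}\omega\le t_k,\ |\operatorname{Im}\omega|\le t_k\}.$$

Suppose the current tame metric has spectrum $Z$ within $K_{k-1}$. Choose $t_k$ so that $\partial K_k$ avoids both $Z$ and the current spectrum. The multiplicities of these two sets differ at finitely many points of $K_k\setminus K_{k-1}$. The downward half-line from each such point misses $K_{k-1}$.

Apply Lemma 2 to these points in turn, with $K=K_{k-1}$ and $K'=K_k$. The total deformation $w_k$ has compact support, and the new spectrum coincides with $Z$ in $K_k$. Taking $t_1$ large and stopping at $k=1$ proves (b).

For (a), let $\|\cdot\|_p$ be increasing norms defining the Schwartz topology. Given $p$ and $\epsilon$, arrange that $\|w_k\|_{p+k}<2^{-k}\epsilon$. Arrange also that $(\psi_+,\dot\psi_+)$ at $x_0$ changes by less than $2^{-k}$ on $K_{k-1}$ at stage $k$.

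Then $w=\sum w_k$ is Schwartz with $\|w\|_p<\epsilon$. The outgoing Cauchy data at $x_0$ converge locally uniformly on $\mathbb H$ to holomorphic functions. Since the potentials converge in $L^1$, these limits are the outgoing data for $V[r+w]$ when $\operatorname{Im}\omega>0$. They therefore provide the continuation to $\mathbb H$.

The data of $\varphi$ at $x_0$ never change, so the Wronskians $F$ also converge locally uniformly. Their limit does not vanish for $\operatorname{Im}\omega>0$. By Hurwitz's theorem, its zeros are exactly $Z$, with the prescribed multiplicities. ∎

### E. Several multipoles

*Proof of Theorem 3(c).* We proceed in order of increasing damping. Suppose the $\omega_j$ with $-\operatorname{Im}\omega_j<\gamma$ are already quasinormal frequencies. Call them old, and call those with $-\operatorname{Im}\omega_j=\gamma$ new. Write $F_j$ and $G_j$ for the Wronskians of multipole $\ell_j$ at $\omega_j$.

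By Lemma 1, we may assume $G_j\ne0$ for each new $j$. Let $S$ be the space of Lemma 1 for the old frequencies, with $n_j=1$. Choose a real subspace $S_1\subset C_c^\infty(0,1)$ on which the numbers

$$J_j(w_0)=\int\ddot w_0\,e^{2i\omega_jx}dx\qquad(j\text{ new})$$

form a system of complex-valued coordinates. This is possible because $\omega_j\neq0$ and the real and imaginary parts of these exponentials are linearly independent.

Consider

$$w=s+Xe^{-2\gamma X}w_0(x-X),\qquad s\in S,\quad w_0\in S_1 .$$

As $X\to\infty$, the second term tends to zero in the Schwartz topology. Since $r/x\to1$, it changes each potential by $e^{-2\gamma X}(\ddot w_0(x-X)+o(1))$ on $[X,X+1]$. On that interval, $\tilde\psi_+=\psi_+(1+o(1))$.

Equations (4.2)–(4.4) give, uniformly for small $s$ and bounded $w_0$,

$$\tilde F_j=F_j[s]+o(1)\qquad(j\text{ old}),$$

$$\tilde F_j=F_j[s]+\frac{G_j[s]}{2i\omega_j}\,e^{2iX\operatorname{Re}\omega_j}J_j(w_0)+o(1)\qquad(j\text{ new}).$$

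Take a sequence $X\to\infty$ along which the phases converge. The limiting map of $(s,w_0)$ has a zero with $s=0$. Its differential there is block triangular and invertible. By Brouwer degree, the exact maps have zeros converging to this one. This adds the new frequencies and keeps the old ones. Finitely many steps complete the proof. ∎

### F. Preserving the energy conditions

*Proof of Theorem 2.* Start from the tame black hole of Theorem 1 with the given triple. Choose $R$ so that $f/r^2<b^{-2}/2$ for $r\ge R$, and apply Theorem 3(a).

A Schwartz deformation supported in $r\ge R$ changes neither $r_{\rm h}$ nor $\mathcal M$. If it is small enough, it leaves the maximum of $f/r^2$ unchanged and preserves Eq. (3.3) with $c/2$ in place of $c$. Thus $b$, the DEC and the SEC are all preserved. ∎

The same argument applies to parts (b) and (c) of Theorem 3.

It also applies near the families of Ref. [1], after supplying a polynomial margin at infinity. Take $R$ large and $\epsilon>0$ small.

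- For HM1 with $0<\alpha<e^2$, add $-\epsilon\chi(r-R)/r$ to $m$. Then $-m''\ge cr^{-3}$ for $r\ge R$.
- For fixed-horizon HM3 with $0<\alpha\le\alpha_*$, add $\epsilon\chi(r-R)/r^2$. Then $2m'\pm rm''\ge cr^{-3}$ for $r\ge R$.

Consequently, every admissible set is the $\ell$-th spectrum of an SEC black hole identical to HM1 out to any chosen radius. It is also the $\ell$-th spectrum of a DEC black hole identical to HM3 out to any chosen radius.

## V. Discussion

The two probes behave very differently under the DEC. The shadow and mass constrain the horizon tightly. For example, $b=4.55\mathcal M$ in Theorem 1 gives $1.60<r_{\rm h}/\mathcal M<1.76$, whatever the hair profile. For HM3 at $\alpha=1$, where $r_{\rm h}=\mathcal M$, the value $b=3.8999\mathcal M$ of Ref. [1] lies just below the supremum $4\mathcal M$. Their HM1 value $4.8813\mathcal M$ at $\alpha=1$ exceeds the corresponding $b_{\max}\approx4.80\mathcal M$. This is consistent with Theorem 1, because HM1 violates the DEC for $r>(2+\sqrt2)M$.

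The spectrum of a given multipole, in contrast, is unrestricted even when the whole geometry inside a large sphere is fixed. It can be empty, contain arbitrarily long-lived modes, or contain a degenerate frequency of any order at any point of $\mathbb H_-$.

For large $R$, our deformations need not create a new photon sphere or a secondary maximum of $V$. The slopes of $f/r^2$ and $V$ decay only polynomially, so they dominate a small Schwartz correction. Our source has $p_r=-\rho$ and our perturbation is a scalar test field, so there is no conflict with Ref. [12].

The result also limits what local approximations can establish. A WKB formula of any order uses only derivatives of $V$ at its peak. The asymptotic iteration method, as implemented in Ref. [1], uses Taylor coefficients at that peak together with $r_{\rm h}$, $f'(r_{\rm h})$ and $\mathcal M$. For $R$ beyond the peak, each method returns the same output for every deformation in Theorem 3. Their agreement can therefore identify exact frequencies only with additional global input, such as analyticity. The metrics of Ref. [1] are analytic, so we do not dispute the frequencies tabulated there.

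The theorems have four limitations.

- The complete spectrum is prescribed for one multipole. In Theorem 3(a), we do not claim that the other multipoles admit a continuation. In (b) and (c), they all do, because the metric remains tame.
- Purely imaginary frequencies are not controlled.
- We give no bound on how far out the deformation extends.
- The statements concern exact poles. By causality, a signal generated and observed inside $r=R$ is unchanged until radiation returns from the deformed region.

## VI. Conclusion

For DEC black holes with $g_{tt}g_{rr}=-1$, we have determined the joint range of the horizon radius, ADM mass, shadow radius and oscillating scalar spectrum of any one multipole. Apart from Reissner–Nordström, it is the product of the region (3.2) with the collection of all admissible sets. Adding the SEC does not reduce this range. Any further relation between these quantities must come from additional assumptions on the hair. Determining the joint range of the complete spectra of several multipoles remains open.

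## Appendix: Continuation of the outgoing solution

We use the standard rotation of the radial contour; see Ref. [18] for Schwarzschild. Writing $\psi_+=e^{i\omega x}y$ gives

$$y(r)=1+\int_r^\infty\frac{e^{2i\omega[x(s)-x(r)]}-1}{2i\omega}\left(\frac L{s^2}+\frac{f'(s)}s\right)y(s)\,ds .$$

For a tame black hole, integrate along $s=r+te^{i\theta}$ with $0\le\theta<\pi/2$. There $x(s)-x(r)=te^{i\theta}(1+O(1/|r|))$, and the factor in parentheses is $O(|s|^{-2})$.

On compact subsets of $-\theta<\arg\omega<\pi/2$, the exponential is bounded once $|r|$ is large. The Volterra series then converges uniformly and is holomorphic in $\omega$. For $\operatorname{Im}\omega>0$, Cauchy's theorem rotates each term back to the real axis, so the series gives the usual outgoing solution. Equation (4.1) extends it to all real $r>r_{\rm h}$. Letting $\theta\to\pi/2$ covers $\mathbb H$.
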